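\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\hull}[1]{\langle #1\rangle}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\Mid}{\mathrm{Mid}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Byzantine Approximate Agreement on Chordal and Bridged Graphs\\ in an Optimal Number of Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been open whether Byzantine approximate agreement on a chordal graph of diameter $D$ is possible in $o(D)$ rounds. We prove that $O(\log D/\log\log D)$ synchronous rounds and $O(\log D)$ asynchronous rounds suffice, with the same resilience as the known protocols. The bounds hold under shortest-path convexity and for the larger class of bridged graphs. In the synchronous model we determine the round complexity up to a constant factor for every such graph and every number of faults in this resilience range. Our main tool is a smoothing theorem: any map from a finite metric space into a bridged graph can be changed, within local convex hulls, so that nearby points receive equal or adjacent vertices. The loss of scale is polynomial in $D$ and depends on nothing else, which reduces the problem to approximate agreement on numbers.
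\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G$ be a connected graph with diameter $D$ and clique number $\omega$, known to $n$ parties of which at most $t$ are Byzantine. In \emph{approximate agreement on $G$}, each party starts with a vertex of $G$, and each honest party has to output a vertex. Any two honest outputs must be equal or adjacent (\emph{agreement}), and all of them must lie in the convex hull of the honest inputs (\emph{validity}). We ask how many rounds of communication a deterministic protocol needs for this task.

The classical version, with real numbers as inputs, corresponds to the case where $G$ is a path. It was introduced by Dolev et al.~\cite{DLPSW}, whose protocols take $O(\log D)$ rounds. Abraham, Amit, and Dolev~\cite{AAD} obtained this bound in asynchronous networks for all $n>3t$. In synchronous networks one can be faster. Fekete~\cite{Fekete} identified the optimal rate of convergence, and Ben-Or, Dolev, and Hoch~\cite{BDH} gave a protocol for $n>3t$ that takes $O(\log D/\log\log D)$ rounds. Inputs in $\mathbb{R}^d$ were treated by Mendes et al.~\cite{MHVG}.

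The Byzantine problem on graphs is due to Nowak and Rybicki~\cite{NR}. They solved it on trees in $O(\log D)$ asynchronous rounds. They also proposed a logarithmic protocol for chordal graphs, with $n>(\omega+1)t$ and convexity defined by induced paths, and asked for asynchronous protocols on non-chordal graphs. Constantinescu et al.~\cite{CGWW} later showed that the chordal protocol is incorrect, and replaced it by one with a linear number of rounds. Recently, Fuchs et al.~\cite{FGPR} achieved $O(\log D/\log\log D)$ synchronous rounds on trees and block graphs. They note that for chordal graphs it has remained open whether $o(D)$ rounds suffice.

A related line of work considers crash faults in shared memory. Alistarh, Ellen, and Rybicki~\cite{AER} gave a wait-free algorithm for a subclass of the \emph{bridged} graphs, which are the graphs without isometric cycles of length greater than three. Bridged graphs include all chordal graphs, as well as graphs that are far from trees, such as convex pieces of the triangular grid. For recent results on which graphs admit a solution at all, see \cite{AR,RV}.

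We settle the problem for chordal graphs, and in fact for all bridged graphs. If $t\geq1$ and $n>\max\{3,\omega\}\,t$, then the synchronous round complexity on every bridged graph with $D\ge2$ is
\[
 \Theta\left(\min\left\{t,\ 1+\frac{\log D}{\log\log D+\log(n/t)}\right\}\right).
\]
The upper bound is new, while the lower bound is known~\cite{Fekete,FGPR}. If $n>(\omega+1)t$, then $O(\log D)$ asynchronous rounds suffice. The hidden constants are absolute. We use shortest-path convexity, whose hulls are contained in the induced-path hulls, so the problem of \cite{CGWW,NR} is solved as well. Table~\ref{table:summary} compares these bounds with the earlier ones.

The earlier protocols for chordal graphs repeatedly exchange vertices and shrink their hull. In ours, the inputs are broadcast once, and afterwards the parties only agree approximately on one number per party, the weight of its input. Each party then applies a fixed function to the weighted inputs. This function must return valid vertices, and it must map close weight vectors to equal or adjacent vertices. We show that such a function exists already for integer weights of size $O(D^5)$, however large $n$, $\omega$, and $G$ may be (Theorem~\ref{thm:smooth}).

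\begin{table}[t]
\centering
\caption{Rounds for Byzantine approximate agreement. The first two rows need $n>3t$. The last two need $n>\max\{3,\omega\}t$ in the synchronous model and $n>(\omega+1)t$ in the asynchronous model. The bound of \cite{CGWW} is quoted from \cite{FGPR}.}
\label{table:summary}
\medskip
\begin{tabular}{llllll}
\hline
Graphs & Convexity & \multicolumn{2}{l}{Synchronous} & \multicolumn{2}{l}{Asynchronous}\\
\hline\hline
trees & shortest paths & $O(\log D/\log\log D)$ & \cite{FGPR} & $O(\log D)$ & \cite{NR}\\
block graphs & shortest paths & $O(\log D/\log\log D)$ & \cite{FGPR} & $O(\log D)$ & \cite{FGPR}\\
\hline
chordal & induced paths & $O(D)$ & \cite{CGWW} & $O(D)$ & \cite{CGWW}\\
chordal, bridged & shortest paths & $O(\log D/\log\log D)$ & [Thm.~\ref{thm:sync}] & $O(\log D)$ & [Thm.~\ref{thm:async}]\\
\hline
\end{tabular}
\end{table}

\section{Preliminaries}
\label{sec:pre}

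Let $G=(V,E)$ be a finite connected graph with distance function $d$. We write $u\simeq v$ if $d(u,v)\le1$, and $I(u,v)$ for the set of vertices on shortest paths from $u$ to $v$. A set $C\subseteq V$ is \emph{convex} if $I(u,v)\subseteq C$ for all $u,v\in C$. In particular, cliques are convex. The smallest convex set containing $S$ is its \emph{hull} $\hull{S}$. We put $N_k(S)=\{v : d(v,S)\le k\}$. Logarithms are binary.

The graph $G$ is \emph{bridged} if it has no isometric cycle of length at least four. A bridged graph has no induced cycle of length four or five, and each nonempty convex set induces a bridged graph with the same distances. We rely on three known properties.

\begin{fact}[Soltan and Chepoi~\cite{SC}, Farber and Jamison~\cite{FJ}]\label{fact:balls}
If $C$ is a convex set of a bridged graph, then $N_k(C)$ is convex for all $k\ge0$. Consequently, $\diam\hull{S}=\diam\,S$ for every nonempty $S\subseteq V$.
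\end{fact}

\begin{fact}[Farber~\cite{Farber}]\label{fact:radius}
A bridged graph of diameter at most $\Delta$ has a vertex within distance $\lfloor(2\Delta+2)/3\rfloor$ of all its vertices.
\end{fact}

\begin{fact}[Bandelt and Chepoi~\cite{BC}]\label{fact:helly}
Consider a family of convex sets in a bridged graph with clique number $\omega\ge2$. If any $\omega$ or fewer members have a common vertex, then all members have a common vertex.
\end{fact}

The parties are joined pairwise by authenticated channels, and no cryptography is used. In the asynchronous model, a round is the longest delay of a message between honest parties, and a party may keep relaying messages after its output. In \emph{integer agreement with range $H$}, each party starts with $0$ or $H$. The honest parties must output integers that differ by at most one and lie between the smallest and the largest honest input. The next fact follows by rounding the outputs of protocols for real numbers.

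\begin{fact}\label{fact:integer}
Let $n>3t$, $t\ge1$, and $H\ge4$. In the asynchronous model, integer agreement with range $H$ takes $O(\log H)$ rounds~\cite{AAD}. In the synchronous model, it can be done in $O(\log H/\log\log H)$ rounds (\cite{BDH}; see \cite[Theorem~2]{FGPR}), and also in $O(1+\log H/\log(n/t))$ rounds~\cite{DLPSW}.
\end{fact}

From now on, $G$ is a bridged graph with diameter $D\ge2$ and clique number $\omega$, and $t\geq1$.

\section{The Convex Sets of a Bridged Graph}
\label{sec:convex}

This section collects the geometry that we need. Much of it is known in some form, but the proofs are short and we include them.

\subsection{Moving toward a convex set}

The first lemma is a version of the projection lemma of Januszkiewicz and \'Swi\c{a}tkowski~\cite{JS}.

\begin{lemma}\label{lem:descent}
Let $C$ be a nonempty convex set.
\begin{enumerate}[(i)]
\item If $p,q\in C$ have a common neighbor outside $C$, then $p\simeq q$.
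\item If $\sigma\subseteq N_1(C)$ is a nonempty clique, then some $p\in C$ satisfies $p\simeq u$ for all $u\in\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is immediate from convexity. Part (ii) is clear if $\sigma$ meets $C$ or $|\sigma|=1$. Otherwise, take distinct $u,v\in\sigma$. By induction on $|\sigma|$, there are $p_u,p_v\in C$ adjacent to all of $\sigma\setminus\{u\}$ and all of $\sigma\setminus\{v\}$, respectively. We may assume that $p_uu$ and $p_vv$ are not edges, so that $p_u\neq p_v$.

The ends of the path $p_u,v,u,p_v$ are not adjacent, since $G$ has no induced $4$-cycle. Hence $\sigma=\{u,v\}$ by (i). This path leaves $C$ and so is not shortest. Thus $p_u$ and $p_v$ have a common neighbor $q$, which lies in $C$. The only possible chords of the $5$-cycle $p_u,v,u,p_v,q$ are $qu$ and $qv$. Both are present, as otherwise we would have an induced cycle of length four or five. So $q$ is the required vertex.
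\end{proof}

For a vertex $r$ and a nonempty convex set $A$, let $T_r(A)$ be the set of vertices of $A$ nearest to $r$. We call it the \emph{top} of $A$.

\begin{lemma}\label{lem:gate}
For every $c\in A$, the set $I(c,r)$ meets $T_r(A)$.
\end{lemma}
\begin{proof}
Let $k=d(c,r)>d(A,r)$ and $C=N_{k-1}(r)$. By induction on $k$, it is enough to find a neighbor of $c$ in $A\cap C$. Take a shortest path $c=v_0,\dots,v_m$ from $c$ to $A\cap C$. It stays in the convex set $A\cap N_k(r)$, so $v_0,\dots,v_{m-1}$ are at distance exactly $k$ from $r$. Suppose that $m\ge2$. By Lemma~\ref{lem:descent}, the vertices $v_{m-2}$ and $v_{m-1}$ have a common neighbor $p\in C$, and $p\simeq v_m$. Then $p\in I(v_{m-2},v_m)\subseteq A$, which gives a shorter path from $c$ to $A\cap C$. Hence $m=1$.
\end{proof}

\subsection{Flat sets}

A nonempty convex set is \emph{flat} if its vertices all have the same distance from some vertex of $G$. Every top is flat by Fact~\ref{fact:balls}. The next lemma shows that flat sets behave like trees; they induce Ptolemaic graphs (see Howorka~\cite{Howorka}). A \emph{gem} consists of an induced path on four vertices and a fifth vertex adjacent to all four.

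\begin{lemma}\label{lem:flat}
A flat set $T$ contains no gem. Moreover, every walk $v_0,\dots,v_m$ in $T$ with $d(v_{i-1},v_{i+1})=2$ for $0<i<m$ is a shortest path.
\end{lemma}
\begin{proof}
Let $T$ lie at distance $k$ from $r$. We may assume $k\ge1$, and we put $C=N_{k-1}(r)$. Suppose that $c\in T$ is adjacent to all vertices of an induced path $u_1,u_2,u_3,u_4$ in $T$. By Lemma~\ref{lem:descent}, some $p\in C$ is adjacent to $c,u_1,u_2$, some $q\in C$ is adjacent to $c,u_3,u_4$, and $p\simeq q$. As $T$ is convex, no vertex of $C$ has two non-adjacent neighbors in $T$. Thus $pu_3$ and $qu_2$ are not edges. Then $p\ne q$ and $p,u_2,u_3,q$ is an induced $4$-cycle, which is impossible.

For the second claim, assume $d(v_0,v_i)=i$ for some $0<i<m$. We cannot have $d(v_0,v_{i+1})=i-1$, since Lemma~\ref{lem:descent}(i) would give $v_{i-1}\simeq v_{i+1}$. Suppose that $d(v_0,v_{i+1})=i$. By Lemma~\ref{lem:descent}, the vertices $v_i$ and $v_{i+1}$ have a common neighbor $q$ at distance $i-1$ from $v_0$, and $q\simeq v_{i-1}$. Here $q\ne v_{i-1}$, so $i\ge2$. In turn, $q$ and $v_{i-1}$ have a common neighbor $p$ at distance $i-2$ from $v_0$. Both $p$ and $q$ lie in $T$ by convexity, and $q$ forms a gem with the path $p,v_{i-1},v_i,v_{i+1}$. Hence $d(v_0,v_{i+1})=i+1$, and the claim follows by induction.
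\end{proof}

Let $T$ be a flat set of diameter $\mu$. A \emph{center} of $T$ is a vertex of $T$ within distance $\lceil\mu/2\rceil$ of all vertices of $T$. For $a,b\in T$ with $d(a,b)=\mu$, let $\Mid(a,b)$ be the set of vertices of $I(a,b)$ at distance $\lfloor\mu/2\rfloor$ from $a$.

\begin{lemma}\label{lem:center}
Let $T$ be a flat set of diameter $\mu$, and let $a,b\in T$ with $d(a,b)=\mu$.
\begin{enumerate}[(i)]
\item The set $\Mid(a,b)$ contains a center of $T$.
\item If $x$ is a center of $T$ and $x'\in\Mid(a,b)$, then $x\simeq x'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts are trivial for $\mu\le1$, so let $\mu\ge2$.

(i) Choose $x\in\Mid(a,b)$ to minimize $e=\max_{z\in T}d(x,z)$ and, subject to that, the number of vertices of $T$ at distance $e$. Suppose that $e>\lceil\mu/2\rceil$. Take $z\in T$ with $d(x,z)=e$, and a neighbor $y$ of $x$ that is closer to $z$.

Consider any $u\in T$ with $d(u,y)>d(u,x)$. A shortest path from $u$ to $x$, followed by a shortest path from $x$ through $y$ to $z$, is shortest by Lemma~\ref{lem:flat}. Hence $d(u,x)\le\mu-e<\lfloor\mu/2\rfloor$. This shows that $u\notin\{a,b\}$ and $d(u,y)<e$. Therefore $y\in\Mid(a,b)$, and moving from $x$ to $y$ raises no distance to $e$ or more, while it lowers the distance to $z$. This contradicts the choice of $x$.

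(ii) Suppose otherwise, and choose $x'\in\Mid(a,b)$ with $d(x,x')\ge2$ as small as possible. Let $p$ and $q$ be the vertices before and after $x'$ on a shortest path from $a$ to $b$. Let $y$ be a neighbor of $x'$ that is closer to $x$. If $d(y,p)=2$, then Lemma~\ref{lem:flat} gives $d(x,a)=d(x,x')+\lfloor\mu/2\rfloor>\lceil\mu/2\rceil$. Thus $y\simeq p$, and likewise $y\simeq q$. So $y$ is a common neighbor of $p$ and $q$, and $y\in\Mid(a,b)$. By the choice of $x'$, the vertex $y$ is adjacent to $x$.

If $d(x,q)=2$, then Lemma~\ref{lem:flat}, applied to the walk $x,y,q,\dots,b$, gives $d(x,b)=1+\lceil\mu/2\rceil$. Hence $x$ is adjacent to $q$. Now $p,x',q,x$ is either an induced $4$-cycle, or an induced path that forms a gem with $y$. Both are impossible.
\end{proof}

\subsection{A Helly-type lemma for four vertices}

The following is a special case of a theorem of \'Swi\c{e}cicki~\cite{Swiecicki}. Unlike Fact~\ref{fact:helly}, it does not involve $\omega$.

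\begin{lemma}\label{lem:four}
For any vertices $c_0,c_1,c_2,c_3$, some vertex $m$ of their hull is within distance one of each of the four sets $\hull{\{c_j : j\ne k\}}$, $k=0,1,2,3$.
\end{lemma}
\begin{proof}
Let $T=T_{c_0}(\hull{\{c_1,c_2,c_3\}})$. By Lemma~\ref{lem:gate}, there are vertices $z_i\in T\cap I(c_i,c_0)$ for $i=1,2,3$. Since $I(z_i,z_j)\subseteq\hull{\{c_0,c_i,c_j\}}$, we only need a vertex of $T$ within distance one of the three sets $I(z_i,z_j)$.

Let $m$ be a vertex of $I(z_1,z_2)\cap I(z_1,z_3)$ farthest from $z_1$. We are done if $m\in\{z_2,z_3\}$. Otherwise, let $p$ and $q$ be neighbors of $m$ that are closer to $z_2$ and to $z_3$, respectively. No neighbor of $m$ is closer to both, so $d(z_2,q)>d(z_2,p)$ and $d(z_3,p)>d(z_3,q)$. Join a shortest path from $z_2$ to $p$ with a shortest path from $q$ to $z_3$, using the edge $pq$ if it exists and the path $p,m,q$ if not. The result is shortest by Lemma~\ref{lem:flat}. Hence the neighbor $p$ of $m$ lies in $I(z_2,z_3)$.
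\end{proof}

\section{Smoothing Maps into a Bridged Graph}
\label{sec:smooth}

Let $(W,\delta)$ be a finite metric space, and let $B(w,\rho)$ denote its closed balls. For a map $\phi\colon W\to V$, we write $\phi[w,\rho]=\hull{\phi(B(w,\rho))}$. Our goal in this section is the following theorem.

\begin{theorem}\label{thm:smooth}
There is an integer $L=O(D^5)$, depending only on $D$, with the following property. For every finite metric space $W$ and every $\phi\colon W\to V$, there is a map $\psi\colon W\to V$ such that $\psi(w)\in\phi[w,L]$ for all $w$, and $\psi(w)\simeq\psi(w')$ whenever $\delta(w,w')\le1$.
\end{theorem}

A map $\phi$ from a subset of $W$ to $V$ is \emph{$(s,\Delta)$-smooth} if $\delta(w,w')\le s$ implies $d(\phi(w),\phi(w'))\le\Delta$. For an $(s,\Delta)$-smooth map on $W$, Fact~\ref{fact:balls} shows that each set $\phi[w,s/2]$ has diameter at most $\Delta$. We will often use the inclusion
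\begin{equation}\label{eq:nest}
 \phi[w,\rho]\subseteq\phi[w',\rho+\delta(w,w')].
\end{equation}
We call $\psi$ a \emph{$\rho$-refinement} of $\phi$ if $\psi(w)\in\phi[w,\rho]$ wherever $\psi$ is defined. By \eqref{eq:nest}, the radii add up when refinements are taken in succession.

The proof first reduces $\Delta$ from $D$ to $5$, and then from $5$ to $1$.

\subsection{Contracting large distances}

Alistarh et al.~\cite{AER} contract distances by applying Fact~\ref{fact:radius} to nested convex sets. The sets $\phi[w,\rho]$ and $\phi[w',\rho]$ need not be nested, so we use four radii and combine the results by Lemma~\ref{lem:four}.

\begin{lemma}\label{lem:contract}
Every $(s,\Delta)$-smooth map $\phi\colon W\to V$ has an $(s/2)$-refinement $\psi\colon W\to V$ that is $(s/6,\lfloor(2\Delta+5)/3\rfloor)$-smooth.
\end{lemma}
\begin{proof}
Let $\eta=s/6$ and $R=\lfloor(2\Delta+2)/3\rfloor$. For $k=0,1,2,3$, the convex set $\phi[w,k\eta]$ has diameter at most $\Delta$. By Fact~\ref{fact:radius}, it contains a vertex $c_k(w)$ within distance $R$ of all its vertices. Let $\psi(w)$ be the vertex that Lemma~\ref{lem:four} provides for $c_0(w),\dots,c_3(w)$. Then $\psi(w)\in\phi[w,s/2]$.

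Let $\delta(w,w')\le\eta$. For $j\ne k$, one of the sets $\phi[w,j\eta]$ and $\phi[w',k\eta]$ contains the other by \eqref{eq:nest}, so $d(c_j(w),c_k(w'))\le R$. Hence the convex set $N_R(c_k(w'))$ contains $\hull{\{c_j(w):j\ne k\}}$, and $d(\psi(w),c_k(w'))\le R+1$ for every $k$. The convex set $N_{R+1}(\psi(w))$ thus contains all four vertices $c_k(w')$, and therefore contains $\psi(w')$.
\end{proof}

\subsection{Gluing two smooth maps}

Lemma~\ref{lem:contract} makes no progress at $\Delta=5$. To go further, we will construct smooth maps on parts of $W$ and join them with the next lemma.

\begin{lemma}\label{lem:glue}
Let $U_0,U_1\subseteq W$, and let $g_0\colon U_0\to V$ and $g_1\colon U_1\to V$ be $(\eta,1)$-smooth maps with $d(g_0(w),g_1(w))\le5$ for all $w\in U_0\cap U_1$. Put $U_i^\circ=\{w\in W : B(w,\eta)\subseteq U_i\}$. Then there is an $(\eta/128,1)$-smooth map $g\colon U_0^\circ\cup U_1^\circ\to V$ such that each $g(w)$ lies in the hull of the values that $g_0$ and $g_1$ take on $B(w,\eta)$.
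\end{lemma}
\begin{proof}
Let $Z=U_0\cap U_1$. For $w\in Z$ and $\rho\le\eta/2$, the set $Y(w,\rho)=g_1(B(w,\rho)\cap Z)$ is a nonempty clique. Put $\eps_i=\eta/2^{i+2}$ and $\rho_i=\eps_0+\dots+\eps_{i-1}$, so that $\rho_0=0$ and $\rho_i<\eta/2$. We first move $g_0$ toward $g_1$ one step at a time. To be precise, we construct maps $h_0,\dots,h_5$ on $Z$ such that
\begin{enumerate}[(a)]
\item $d(h_i(w),Y(w,\rho_i))\le5-i$ and $h_i(w)\in\hull{\{g_0(w)\}\cup Y(w,\eta/2)}$;
\item $h_i(w)\simeq h_{i-1}(w')$ whenever $i\ge1$ and $\delta(w,w')\le\eps_i$;
\item $h_i$ is $(\eps_i,1)$-smooth.
\end{enumerate}

We start with $h_0=g_0$. Given $h_i$ with $i\le4$, consider the convex sets
\[
 C(w)=N_{4-i}\bigl(Y(w,\rho_i+\eps_{i+1})\bigr)\qquad\text{and}\qquad C^+(w)=N_{4-i}\bigl(Y(w,\rho_{i+1})\bigr).
\]
Since $\rho_{i+1}=\rho_i+2\eps_{i+1}$, we have $C(w')\subseteq C^+(w)$ whenever $\delta(w,w')\le\eps_{i+1}$.

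If $h_i(w)\in C^+(w)$, we put $h_{i+1}(w)=h_i(w)$ and say that $w$ \emph{stays}. Otherwise, let $\sigma=h_i(B(w,\eps_{i+1})\cap Z)$. This set is a clique by (c), and it lies in $N_1(C(w))$ by (a). Using Lemma~\ref{lem:descent}(ii), we choose $h_{i+1}(w)\in C(w)$ with $h_{i+1}(w)\simeq u$ for all $u\in\sigma$. As $h_i(w)\notin C(w)$, this vertex lies on a shortest path from $h_i(w)$ to $Y(w,\rho_i+\eps_{i+1})$. In both cases (a) and (b) hold for $h_{i+1}$.

To check (c), let $\delta(w,w')\le\eps_{i+1}$. If $w$ or $w'$ stays, then (b) gives $h_{i+1}(w)\simeq h_{i+1}(w')$. If neither stays, then both vertices lie in $C^+(w)$, and by (b) both are adjacent to $h_i(w)\notin C^+(w)$. So Lemma~\ref{lem:descent}(i) applies. This completes the construction.

Now let $\eps=\eps_5=\eta/128$ and $h_6=g_1$. We regard $h_0$ as defined on all of $U_0$, and $h_6$ on all of $U_1$. By (a), $h_5(w)$ is a value of $g_1$ at a point within distance $\eta/2$ of $w$. Together with (b) and (c), this gives
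\begin{equation}\label{eq:homotopy}
 h_i(w)\simeq h_j(w')\qquad\text{for } w,w'\in Z,\quad \delta(w,w')\le\eps,\quad |i-j|\le1 .
\end{equation}

For $w\in U_0^\circ\cup U_1^\circ$, let $i(w)=\min\{6,\lfloor\delta(w,U_0^\circ)/\eps\rfloor\}$, where $i(w)=6$ if $U_0^\circ$ is empty. If $i(w)\ge1$, then $w\in U_1^\circ$, and so $B(w,\eps)\subseteq U_1$. If $i(w)\le5$, then $B(w,\eps)\subseteq U_0$, because $7\eps<\eta$. Hence $g(w)=h_{i(w)}(w)$ is well defined, and it lies in the required hull by (a).

Finally, let $\delta(w,w')\le\eps$, so that $|i(w)-i(w')|\le1$. If both indices are $0$ or both are $6$, then $g(w)\simeq g(w')$ by the smoothness of $g_0$ or $g_1$. Otherwise, some index is at least $1$ and some index is at most $5$. Then $w,w'\in Z$, and \eqref{eq:homotopy} applies.
\end{proof}

\subsection{From distance five to distance one}

Fix a vertex $r$. The \emph{type} of a nonempty convex set $A$ is the pair $(-d(r,A),\ \diam\,T_r(A))$. If $A\subseteq A'$, then either $A'$ is closer to $r$ than $A$ is, or $T_r(A)\subseteq T_r(A')$. So the type is nondecreasing under inclusion, in lexicographic order. It follows that nested sets of equal type have nested tops, and that every convex set between two such sets has the same type.

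Let $K=600\cdot128^{35}$.

\begin{lemma}\label{lem:five}
Every $(s,5)$-smooth map $\phi\colon W\to V$ has an $(s/2)$-refinement $\psi\colon W\to V$ that is $(s/K,1)$-smooth.
\end{lemma}
\begin{proof}
Let $\eta=s/300$. The \emph{chain} of $w$ consists of the $145$ nested sets $A_k(w)=\phi[w,k\eta]$, $0\le k\le144$. Each has diameter at most $5$. The \emph{color} of such a set is its type with the first coordinate reduced modulo $6$. There are $36$ colors, which we number $1,\dots,36$. Within one chain, the distances to $r$ differ by at most $5$. Therefore the sets of one color in a chain have the same type and are consecutive.

Let $U_c$ be the set of points whose chain has at least three sets of color $c$. We claim that every ball $B(w,\eta)$ lies in some $U_c$. Indeed, since $145>4\cdot36$, there are five sets $A_{k-2}(w),\dots,A_{k+2}(w)$ of one color $c$. For $w'\in B(w,\eta)$ and $j\in\{k-1,k,k+1\}$, we have $A_{j-1}(w)\subseteq A_j(w')\subseteq A_{j+1}(w)$ by \eqref{eq:nest}. Thus these three sets $A_j(w')$ have color $c$.

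Next we define a map $g_c$ on $U_c$. For $w\in U_c$, let $T^-(w)\subseteq T^+(w)$ be the tops of the first and the last set of color $c$ in the chain of $w$. They have the same diameter $\mu$, which is determined by $c$. Pick $a_w,b_w\in T^-(w)$ at distance $\mu$. By Lemma~\ref{lem:center}(i), we can choose a center $g_c(w)$ of $T^+(w)$ in $\Mid(a_w,b_w)$. Clearly $g_c$ is a $144\eta$-refinement of $\phi$.

The map $g_c$ is $(\eta,1)$-smooth. To see this, let $w,w'\in U_c$ with $\delta(w,w')\le\eta$, and let $A_k(w')$ be the first set of color $c$ in the chain of $w'$. Then $A_k(w')\subseteq A_{k+1}(w)\subseteq A_{k+2}(w')$, and all three sets have the same type. Hence $T^-(w')\subseteq T_r(A_{k+1}(w))\subseteq T^+(w)$. Lemma~\ref{lem:center}(ii), applied to $T^+(w)$ and the pair $a_{w'},b_{w'}$, gives $g_c(w)\simeq g_c(w')$.

It remains to glue the $36$ maps. Put $\eta_c=\eta/(2\cdot128^{c-1})$ and $\theta_c=\eta_1+\dots+\eta_{c-1}$, so that $\theta_c<\eta$. For $c=1,\dots,36$, we construct an $(\eta_c,1)$-smooth $(144\eta+\theta_c)$-refinement $f_c$ of $\phi$. Its domain will contain $B(w,\eta-\theta_c)$ whenever $B(w,\eta)$ lies in one of $U_1,\dots,U_c$.

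Let $f_1=g_1$. Where $f_c(w)$ and $g_{c+1}(w)$ are both defined, they lie in $\phi[w,145\eta]$, so their distance is at most $5$. We may thus apply Lemma~\ref{lem:glue} to $f_c$ and $g_{c+1}$ with parameter $\eta_c$. The refinement radius grows by at most $\eta_c$, and the balls in the domain shrink by at most $\eta_c$. So the resulting map $f_{c+1}$ is as required. By the claim above, $\psi=f_{36}$ is defined on all of $W$. Since $\eta_{36}=s/K$ and $145\eta\le s/2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $k=\lceil\log_{3/2}D\rceil$ and $L=6^kK$. Then $L=O(D^5)$, because $\log_{3/2}6<5$. Any map $\phi$ is $(L,D)$-smooth. One application of Lemma~\ref{lem:contract} replaces $\Delta$ by an integer $\Delta'$ with $\Delta'-5\le\frac23(\Delta-5)$. As $(2/3)^k(D-5)<1$, we have a $(K,5)$-smooth map after $k$ applications. Lemma~\ref{lem:five} turns it into a $(1,1)$-smooth map $\psi$. The refinement radii sum to at most $\frac L2(1+\frac16+\frac1{36}+\cdots)<L$.
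\end{proof}

\section{The Agreement Protocols}
\label{sec:protocols}

We now reduce approximate agreement on $G$ to $n$ parallel instances of integer agreement with range $H=2L+1=O(D^5)$. Agreeing on one weight per party is a device that Freitas, Kuznetsov, and Tonkikh~\cite{FKT} used to generate randomness. Validity will come from the safe areas of \cite{MHVG,NR}. We denote the input of party $j$ by $x_j$.

\subsection{The output function}

A \emph{profile} is a function $w\colon\{1,\dots,n\}\times V\to\{0,\dots,H\}$ such that, for each $j$, at most one vertex $v$ has $w(j,v)>0$. Let $\delta(w,w')=\max_{j,v}|w(j,v)-w'(j,v)|$. We say that a profile is \emph{sound} for an execution if it satisfies the following condition.
\begin{itemize}
\item In the synchronous model: $w(j,x_j)=H$ for every honest party $j$.
\item In the asynchronous model: at least $n-t$ entries of $w$ equal $H$, and $w(j,v)=0$ whenever $j$ is honest and $v\ne x_j$.
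\end{itemize}

\begin{lemma}\label{lem:output}
Assume $n>\omega t$ in the synchronous model, or $n>(\omega+1)t$ in the asynchronous model. There is a function $\psi$, determined by $G$, $n$, $t$, and the model, such that in every execution
\begin{enumerate}[(i)]
\item $\psi(w)$ is defined and lies in the hull of the honest inputs for every sound profile $w$;
\item $\psi(w)\simeq\psi(w')$ for all sound profiles $w,w'$ with $\delta(w,w')\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M(w)=\{(j,v):w(j,v)>L\}$, and let $W$ be the finite metric space of all profiles with $|M(w)|\ge n-t$. It contains every sound profile. A \emph{quorum} of $w\in W$ is a subset of $M(w)$ of size $n-t$ in the synchronous model, and of size $|M(w)|-t$ in the asynchronous model.

Any $\omega$ quorums of $w$ have a common pair. Indeed, in the synchronous model each quorum misses $t$ of the $n>\omega t$ parties, and $M(w)$ has at most one pair per party. In the asynchronous model each quorum misses $t$ of the $|M(w)|>\omega t$ pairs. By Fact~\ref{fact:helly}, we can choose a vertex $\phi(w)$ that lies, for every quorum of $w$, in the hull of the vertices of that quorum. Let $\psi$ be the map that Theorem~\ref{thm:smooth} provides for $\phi$. Then (ii) holds.

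Let $w$ be sound, and let $w'\in W$ with $\delta(w,w')\le L$. Since $H=2L+1$,
\[
 \{(j,v):w(j,v)=H\}\ \subseteq\ M(w')\ \subseteq\ \{(j,v):w(j,v)>0\}.
\]
Hence some quorum of $w'$ consists only of pairs $(j,x_j)$ with $j$ honest. This follows from the first inclusion in the synchronous model, and from the second in the asynchronous model. So $\phi(w')$ lies in the hull of the honest inputs. This hull therefore contains $\phi[w,L]$, and in particular $\psi(w)$.
\end{proof}

Thus a protocol only has to give the honest parties sound profiles at pairwise distance at most one.

\subsection{Synchronous networks}

We use the gradecast protocol of Feldman and Micali~\cite{FM}, which takes three rounds when $n>3t$. It gives each party a value and a grade in $\{0,1,2\}$. If the sender is honest, every honest party obtains its value with grade $2$. If some honest party obtains a value with grade $2$, every honest party obtains that value with a positive grade. Values that are not vertices are read as a fixed default vertex. Party $i$ proceeds as follows.
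\begin{enumerate}
\item Gradecast $x_i$. Let $v_{ij}$ be the vertex obtained from the gradecast of party $j$.
\item Run $n$ instances of integer agreement in parallel. Enter instance $j$ with $H$ if the grade of $v_{ij}$ is $2$, and with $0$ otherwise. Let $a_{ij}$ be the result.
\item Put $w_i(j,v_{ij})=a_{ij}$ for all $j$, set all other entries of $w_i$ to zero, and output $\psi(w_i)$.
\end{enumerate}

For the lower bound we use Fekete's chain argument~\cite{Fekete}, which Fuchs et al.~\cite[Section~3]{FGPR} carried over to graphs.

\begin{fact}\label{fact:lower}
If a synchronous protocol achieves approximate agreement on a graph of diameter $D$ in $R$ rounds, where $1\le R\le t$, then $D\le\bigl((n+t)/\lfloor t/R\rfloor\bigr)^R$.
\end{fact}

\begin{theorem}\label{thm:sync}
Let $G$ be a bridged graph with diameter $D\ge2$ and clique number $\omega$. For $t\ge1$ and $n>\max\{3,\omega\}\,t$, the optimal number of synchronous rounds for Byzantine approximate agreement on $G$ is
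\[
 \Theta\left(\min\left\{t,\ 1+\frac{\log D}{\log\log D+\log(n/t)}\right\}\right).
\]
\end{theorem}
\begin{proof}
Consider the protocol above. If party $j$ is honest, then all honest parties enter instance $j$ with $H$, so $w_i(j,x_j)=H$. Thus the honest profiles are sound. For any $j$, the honest results $a_{ij}$ differ by at most one. If one of them is positive, then some honest party had grade $2$, and all honest parties hold the same vertex $v_{ij}$. Hence the honest profiles are at pairwise distance at most one, and Lemma~\ref{lem:output} gives agreement and validity.

We have $D\le H$ and $\log H=O(\log D)$. With the faster of the two synchronous protocols in Fact~\ref{fact:integer}, the number of rounds is therefore $O(1+\log D/(\log\log D+\log(n/t)))$. Alternatively, in $t+1$ rounds the parties can agree exactly on a vector that contains the input of every honest party~\cite{PSL}. Giving each entry weight $H$ yields a common sound profile. This proves the upper bound.

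Since $D\ge2$, any protocol needs $R\ge1$ rounds. If $R\le t$, then Fact~\ref{fact:lower} gives $D\le(4Rn/t)^R$. So either $R>\log D$, or $\log D\le R\,(2+\log\log D+\log(n/t))$. The lower bound follows.
\end{proof}

\subsection{Asynchronous networks}

Here we use two standard primitives, each of which takes $O(1)$ rounds when $n>3t$. In \emph{reliable broadcast}~\cite{Bracha}, every honest party delivers the value of an honest sender. Moreover, once an honest party delivers a value from any sender, all honest parties deliver that same value within $O(1)$ rounds. In \emph{gather}~\cite{AJMMST,CR}, all parties reliably broadcast their inputs, and each honest party $i$ obtains a set $S_i$ of senders whose values it has delivered. At least $n-t$ senders belong to all of these sets. Party $i$ proceeds as follows.
\begin{enumerate}
\item Run gather with input $x_i$, and obtain $S_i$.
\item Run $n$ instances of integer agreement in parallel. Enter instance $j$ with $H$ if $j\in S_i$, and with $0$ otherwise. Let $a_{ij}$ be the result.
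\item For each $j$ with $a_{ij}>0$, wait until the value $v_j$ of party $j$ is delivered, and put $w_i(j,v_j)=a_{ij}$. Set all other entries of $w_i$ to zero, and output $\psi(w_i)$.
\end{enumerate}

\begin{theorem}\label{thm:async}
Let $G$ be a bridged graph with diameter $D\ge2$ and clique number $\omega$. For $t\geq1$ and $n>(\omega+1)t$, Byzantine approximate agreement on $G$ can be achieved in $O(\log D)$ asynchronous rounds.
\end{theorem}
\begin{proof}
Since $\omega\ge2$, we have $n>3t$. If $a_{ij}>0$, then some honest party entered instance $j$ with $H$, and so had already delivered $v_j$. Hence Step~3 ends within $O(1)$ rounds, and the total is $O(\log H)=O(\log D)$.

All honest parties use the same $v_j$, which equals $x_j$ if $j$ is honest. Each of the at least $n-t$ senders common to the honest sets $S_i$ receives weight $H$. The honest profiles are thus sound and at pairwise distance at most one, and Lemma~\ref{lem:output} applies.
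\end{proof}

On block graphs, $n>3t$ is enough whatever the clique number is~\cite{FGPR}. This does not extend to chordal graphs: the coefficient of $t$ in our conditions cannot be lowered below $\omega-1$.

\begin{observation}\label{obs:resilience}
For every $\omega\ge2$, there is a chordal graph with clique number $\omega$ on which approximate agreement is impossible, in either model, whenever $2\le n\le(\omega-1)(t-1)+2$.
\end{observation}
\begin{proof}
Delete one edge $xy$ from the complete graph on $\omega+1$ vertices. Give input $x$ to party $1$ and input $y$ to party $2$. Spread the other parties over the other $\omega-1$ vertices, with at most $t-1$ parties per vertex. Consider an execution in which everyone follows the protocol.

For any vertex $v\notin\{x,y\}$, this is also an execution in which party $2$ and the parties with input $v$ are Byzantine. The honest inputs then lie in the clique $V\setminus\{y,v\}$, so party $1$ outputs neither $y$ nor $v$. As $v$ is arbitrary, party $1$ outputs $x$. By symmetry, party $2$ outputs $y$, which violates agreement.
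\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

We have shown that, under the resilience conditions above, approximate agreement on a bridged graph costs asymptotically no more synchronous rounds than on a path of the same diameter. The asynchronous bound of $O(\log D)$ rounds for paths carries over as well. The graph enters the protocols only through its Helly number (Fact~\ref{fact:helly}) and the smoothing theorem (Theorem~\ref{thm:smooth}).

No larger class of graphs that is closed under isometric subgraphs admits a bound in terms of the graph alone. Such a class contains a cycle of length at least four, on which the number of synchronous rounds must grow linearly with $t$, even under crash faults~\cite{AER}.

Two questions remain. First, we have only counted rounds. The messages are those of $n$ broadcasts and $n$ instances of integer agreement, but the function $\psi$ is a finite table that we do not know how to evaluate efficiently, and we made no attempt to reduce the constant $K$. The earlier protocols for chordal graphs also use safe areas, whose direct computation takes exponential time. Second, Observation~\ref{obs:resilience} leaves a gap in the resilience, and the exact threshold for an individual chordal graph is not known in general.

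\begin{thebibliography}{99}

\bibitem{AAD}
I.~Abraham, Y.~Amit, and D.~Dolev.
Optimal resilience asynchronous approximate agreement.
In \emph{Proc.\ OPODIS}, 2004.

\bibitem{AJMMST}
I.~Abraham, P.~Jovanovic, M.~Maller, S.~Meiklejohn, G.~Stern, and A.~Tomescu.
Reaching consensus for asynchronous distributed key generation.
In \emph{Proc.\ PODC}, 2021.

\bibitem{AR}
A.~Albert and S.~Rajsbaum.
Solving approximate agreement on continuous and discrete spaces.
arXiv:2606.23260, 2026.

\bibitem{AER}
D.~Alistarh, F.~Ellen, and J.~Rybicki.
Wait-free approximate agreement on graphs.
In \emph{Proc.\ SIROCCO}, 2021. arXiv:2103.08949.

\bibitem{BC}
H.-J.~Bandelt and V.~Chepoi.
A Helly theorem in weakly modular space.
\emph{Discrete Math.}, 160, 1996.

\bibitem{BDH}
M.~Ben-Or, D.~Dolev, and E.~N.~Hoch.
Brief announcement: Simple gradecast based algorithms.
In \emph{Proc.\ DISC}, 2010.

\bibitem{Bracha}
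G.~Bracha.
Asynchronous Byzantine agreement protocols.
\emph{Inform.\ and Comput.}, 75, 1987.

\bibitem{CR}
R.~Canetti and T.~Rabin.
Fast asynchronous Byzantine agreement with optimal resilience.
In \emph{Proc.\ STOC}, 1993.

\bibitem{CGWW}
A.~Constantinescu, D.~Ghinea, R.~Wattenhofer, and F.~Westermann.
Convex consensus with asynchronous fallback.
In \emph{Proc.\ DISC}, 2024.

\bibitem{DLPSW}
D.~Dolev, N.~A.~Lynch, S.~S.~Pinter, E.~W.~Stark, and W.~E.~Weihl.
Reaching approximate agreement in the presence of faults.
\emph{J.\ ACM}, 33, 1986.

\bibitem{Farber}
M.~Farber.
On diameters and radii of bridged graphs.
\emph{Discrete Math.}, 73, 1989.

\bibitem{FJ}
M.~Farber and R.~E.~Jamison.
On local convexity in graphs.
\emph{Discrete Math.}, 66, 1987.

\bibitem{Fekete}
A.~D.~Fekete.
Asymptotically optimal algorithms for approximate agreement.
\emph{Distrib.\ Comput.}, 4, 1990.

\bibitem{FM}
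P.~Feldman and S.~Micali.
An optimal probabilistic protocol for synchronous Byzantine agreement.
\emph{SIAM J.\ Comput.}, 26, 1997.

\bibitem{FKT}
L.~Freitas, P.~Kuznetsov, and A.~Tonkikh.
Distributed randomness from approximate agreement.
In \emph{Proc.\ DISC}, 2022.

\bibitem{FGPR}
M.~Fuchs, D.~Ghinea, Z.~Parsaeian, and J.~Rybicki.
Round and resilience-optimal approximate agreement on trees and block graphs.
arXiv:2502.05591.

\bibitem{Howorka}
E.~Howorka.
A characterization of Ptolemaic graphs.
\emph{J.\ Graph Theory}, 5, 1981.

\bibitem{JS}
T.~Januszkiewicz and J.~\'Swi\c{a}tkowski.
Simplicial nonpositive curvature.
\emph{Publ.\ Math.\ IH\'ES}, 104, 2006.

\bibitem{MHVG}
H.~Mendes, M.~Herlihy, N.~Vaidya, and V.~K.~Garg.
Multidimensional agreement in Byzantine systems.
\emph{Distrib.\ Comput.}, 28, 2015.

\bibitem{NR}
T.~Nowak and J.~Rybicki.
Byzantine approximate agreement on graphs.
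In \emph{Proc.\ DISC}, 2019. arXiv:1908.02743.

\bibitem{PSL}
M.~Pease, R.~Shostak, and L.~Lamport.
Reaching agreement in the presence of faults.
\emph{J.\ ACM}, 27, 1980.

\bibitem{RV}
J.~Rybicki and Y.~Verbitsky.
Solvability of approximate agreement on graphs and simplicial complexes.
arXiv:2606.24666, 2026.

\bibitem{SC}
V.~P.~Soltan and V.~D.~Chepoi.
Conditions for invariance of set diameters under $d$-convexification in a graph.
\emph{Cybernetics}, 19, 1983.

\bibitem{Swiecicki}
K.~\'Swi\c{e}cicki.
Helly's theorem for systolic complexes.
arXiv:1405.5194, 2014.

\end{thebibliography}

\end{document}
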